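# Riemann-Hilbert approach and sharp stability of $N$-soliton solutions for the $n$-component coupled Hirota equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how much perturbation the $N$-soliton solutions of the $n$-component coupled Hirota equations can tolerate, as a function of $N$. Eigenvalues and pole orders are arbitrary, and the perturbation need not be small. A perturbation of $L^2$ size $\delta$ produces radiation of mass at most $CN^2\delta^2$. For generic data, the solution ends up within $CN\delta$ of the $N$-soliton family. Both powers of $N$ are optimal for every $n\ge2$, in particular for the three-component equations. We prove this by constructing $N$-solitons that lose a fixed fraction of their mass to radiation under a relative perturbation of size $O(1/N)$.

## 1. Introduction

The Hirota equation [1] adds third-order dispersion and self-steepening to the nonlinear Schrödinger (NLS) equation and remains integrable. Its two-component [2] and three-component [3] versions describe pulses that share an optical fiber. All of them are cases of

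$$
iq_t+\tfrac12q_{xx}+|q|^2q+i\epsilon\left[q_{xxx}+3|q|^2q_x+3(q_xq^\dagger)q\right]=0, \tag{1.1}
$$

where $q=(q_1,\dots,q_n)$ is a row vector and $\epsilon\ne0$ is real.

For $n=3$, Wu, Tian and Yang [4] solved the reflectionless Riemann-Hilbert (RH) problem with simple zeros and obtained an $N$-soliton formula. Kang and Xia [5] treated general $n$. These formulas require the reflection to vanish exactly, and say nothing about nearby data.

Stability has been studied for related equations. Contreras and Pelinovsky [6] treated NLS multi-solitons by dressing. Koch and Tataru [7] proved uniform $H^s$ stability, $s>-1/2$, for scalar NLS and mKdV multi-solitons, with $N$ fixed and eigenvalues in a compact set. Killip and Visan [8] used a trace formula for KdV. For coupled systems, Ling and Su [9] proved nonlinear stability and Huang, Ling and Su [10] proved asymptotic stability. Bilman, Laurens and Miller [11] showed that eigenvalues can disappear in $L^2$ limits as $N\to\infty$. To our knowledge, the optimal dependence of stability on $N$ has not been determined for any of these equations.

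Our purpose is to find this dependence for (1.1). Let $\mathcal S_N$ be the set of all soliton profiles with at most $N$ eigenvalues, counted with multiplicity. Put $d_N(q)=\operatorname{dist}_{L^2}(q,\mathcal S_N)$, and let $R(q)$ be the mass of the radiation in $q$. We prove

$$
R(q)\le 10400\,N^2d_N(q)^2,\qquad \limsup_{t\to\infty}d_N(q(t))\le102\,N\,d_N(q(0)). \tag{1.2}
$$

The first bound holds for all $q\in L^1\cap L^2$, and the second for generic solutions. The main result, Theorem 4.6, is that **both orders in (1.2) are attained when $n\ge2$**. Thus $1/N$ is the exact order of the smallest relative perturbation that can turn a fixed fraction of an $N$-soliton into radiation. In particular, no stability constant can grow more slowly than $N$.

Section 2 gives estimates for the direct scattering transform. Section 3 solves the reflectionless RH problem with poles of any order and compares it with the general one. Section 4 proves (1.2) and its optimality. Section 5 lists what remains open.

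## 2. Direct Scattering Transform

Potentials belong to $L^1\cap L^2$. We write $|\cdot|$ for the Euclidean or Frobenius norm, $\|\cdot\|$ for the $L^2$ norm in $x$ or in real $\lambda$, and $f^\#(\lambda)=f(\bar\lambda)^\dagger$. The projections onto the Hardy spaces $H^2=H^2_+$ and $H^2_-$ are $\Pi_\pm$.

Up to normalization, the Lax pair of [3–5] is

$$
\Phi_x=(-i\lambda\sigma+U_q)\Phi,\quad \Phi_t=(-i\omega\sigma+\tilde V)\Phi,\qquad 
\sigma=\begin{pmatrix}1&0\\0&-I_n\end{pmatrix},\quad U_q=\begin{pmatrix}0&q\\-q^\dagger&0\end{pmatrix}.
$$

Here $\omega=\lambda^2+4\epsilon\lambda^3$, and $\tilde V$ vanishes with $q$. Put $\theta=\lambda x+\omega t$. Let $T_q(y,x)$ be the transfer matrix of the $x$-part from $x$ to $y$. It is unitary for real $\lambda$.

The Jost matrix $P=(\phi,\chi)$ solves $P_x=-i\lambda[\sigma,P]+U_qP$. Its first column $\phi$ tends to $e_1$ as $x\to-\infty$, and the remaining block $\chi$ tends to $(0,I_n)^T$ as $x\to+\infty$. Subscripts $1$ and $2$ denote the first row and the last $n$ rows.

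As usual, $P$ is analytic in $\mathbb C^+$, continuous up to $\mathbb R$, and tends to $I$ as $\lambda\to\infty$. Differentiating in $x$ gives $|\phi|\le1$ and $\chi^\dagger\chi\le I$, with equality on $\mathbb R$. The scattering coefficient is
$$a(\lambda)=\det P=\lim_{x\to+\infty}\phi_1.$$

We say that an analytic function $s$ on $\mathbb C^+$ with $|s|\le1$ has *mass* $\mu(s)$ if $s(iy)=1-\mu(s)/(2y)+o(1/y)$ as $y\to\infty$. Masses add under multiplication. The Blaschke factor $\beta_z=(\lambda-z)/(\lambda-\bar z)$ has mass $4\operatorname{Im}z$. By a Blaschke product we mean a product of such factors. The Poisson formula for $\operatorname{Re}(1-s)$ gives

$$
\int_{\mathbb R}\left(|1-s|^2+1-|s|^2\right)d\lambda=2\int_{\mathbb R}\operatorname{Re}(1-s)\,d\lambda=\pi\mu(s). \tag{2.1}
$$

The following is the nonlinear Plancherel identity (cf. [12]).

**Proposition 2.1.** *The function $\phi_1(x,\cdot)$ has mass $\int_{-\infty}^x|q|^2$, and $a$ has mass $\|q\|^2$. Moreover,*
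$$
\|P(x)-I\|^2=\pi\|q\|^2,\qquad \|T_q(y,x)-T_0(y,x)\|^2=2\pi\int_x^y|q|^2 .
$$

*Proof.* The Volterra equations give
$$
\phi_1(x,iy)=1-\iint_{s'<s<x}q(s)q^\dagger(s')e^{-2y(s-s')}\phi_1(s',iy)\,ds'ds .
$$
As $y\to\infty$, $\phi_1\to1$ uniformly and $2ye^{-2y(s-s')}$ is an approximate identity. This proves the first sentence. Likewise $2y\operatorname{tr}(I-\chi_2(x,iy))\to\int_x^\infty|q|^2$.

On $\mathbb R$ we have $|P-I|^2=2\operatorname{Re}\operatorname{tr}(I-P)$, so the Poisson formula gives the first identity. For the second, note that the unitary matrix $T_q(y,x)e^{i\lambda\sigma(y-x)}$ has as diagonal blocks $\phi_1(y)$ and $\chi_2(x)^\dagger$ of the potential $q1_{[x,y]}$. ∎

List the zeros of $a$ in $\mathbb C^+$ with multiplicity as $\lambda_j=\xi_j+i\eta_j$, where $\eta_1\ge\eta_2\ge\cdots$. Put $\eta_j=0$ once they are exhausted. The zeros are bounded, and dividing them out gives $a=a_0\prod_j\beta_{\lambda_j}$, with $a_0$ zero-free of mass $\|q\|^2-4\sum_j\eta_j$. Define

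$$
\Delta_N(q)=\|q\|^2-4\sum_{j\le N}\eta_j,\qquad R(q)=-\frac1\pi\int_{\mathbb R}\log|a|^2\,d\lambda .
$$

The Poisson representation of $-\log|a_0|$ gives

$$
0\le R(q)\le\mu(a_0)\le\Delta_N(q), \tag{2.2}
$$

with $R(q)=\mu(a_0)$ if $a$ has no real zeros.

**Proposition 2.2.** *Let $f=q-Q$, and let $I$ be an interval with $\int_I|Q|\le\frac13$. Put*
$$D=\sup_{[x,y]\subset I}\|T_q(y,x)-T_Q(y,x)\|,\qquad \delta=\sqrt{2\pi}\,\|f\|_{L^2(I)}.$$
*Then $\delta/2\le D\le2\delta$.*

*Proof.* By Proposition 2.1, $D$ is finite and $\delta$ is the corresponding supremum of $\|T_f-T_0\|$. Subtracting two Duhamel formulas shows that $(T_q-T_Q)(y,x)-(T_f-T_0)(y,x)$ equals
$$
\int_x^y\Big[(T_q-T_Q)(y,s)\,U_Q\,T_f(s,x)+T_Q(y,s)\,U_Q\,(T_f-T_0)(s,x)\Big]ds .
$$
Unitarity gives $|D-\delta|\le(D+\delta)/3$. ∎

If $\|Q\|_{L^1}\le\pi N$, the line splits into at most $10N$ such intervals. Telescoping and Cauchy–Schwarz then give, for all $x<y$,

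$$
\|T_q(y,x)-T_Q(y,x)\|^2\le80\pi N\|q-Q\|^2 . \tag{2.3}
$$

The next estimate recovers the mass of the eigenvalues from values on the real axis.

**Proposition 2.3.** *Let $B$ be a Blaschke product of degree at most $N$, and put*
$$
E(q;B)=\frac1\pi\int_{\mathbb R}\left(|a-B|^2+1-|a|^2\right)d\lambda .
$$
*Then $\Delta_N(q)\le130\,N\,E(q;B)$.*

*Proof.* Write $E=E(q;B)$. The case $E=0$ is trivial, so let $\kappa=26E>0$. Keep each zero with $4\eta_j\ge\kappa$ as a separate factor of $a$. Collect the other zeros, and small powers of $a_0$, into packets of mass between $\kappa$ and $2\kappa$. This gives
$$
a=s_1\cdots s_Ks_*,\qquad \mu_1\ge\dots\ge\mu_K\ge\kappa\ge\mu(s_*),\qquad \mu_k=\mu(s_k),
$$
where every $s_k$ with $\mu_k>2\kappa$ is a single Blaschke factor. Define
$$g_k=\frac{s_1\cdots s_{k-1}(1-s_k)}{\sqrt{\pi\mu_k}}\in H^2 .$$

We first prove Bessel's inequality for the $g_k$, using a boundary kernel as in [13]. Let $s$ have finite mass, and let $X=I-s\Pi_+\bar s\ge0$ on $H^2$. For $k_y=iy/(\lambda+iy)$ we have $Xk_y=(1-\overline{s(iy)}s)k_y$. As $y\to\infty$, this tends to $1-s$ in $L^2$, and $\langle Xk_y,k_y\rangle\to\pi\mu(s)$. Cauchy–Schwarz for $X$ gives
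$$
|\langle h,1-s\rangle|^2\le\pi\mu(s)\left(\|h\|^2-\|\Pi_+\bar sh\|^2\right),\qquad h\in H^2 .
$$
Apply this to $s_k$ and $\Pi_+(\overline{s_1\cdots s_{k-1}}\,h)$. The sum telescopes to $\sum_k|\langle h,g_k\rangle|^2\le\|h\|^2$. Summing over an orthonormal basis of $H^2\ominus BH^2$, whose dimension is at most $N$, yields

$$
\sum_k\left(\|g_k\|^2-\|\Pi_+\bar Bg_k\|^2\right)\le N. \tag{2.4}
$$

Every partial product of the factors has modulus at least $|a|$. Hence (2.1) gives $\|g_k\|^2\ge1-5E/\mu_k$. For the same reason, $\sqrt{\pi\mu_k}\,\bar ag_k$ differs pointwise by at most $2(1-|a|^2)$ from the function $\overline{s_{k+1}\cdots s_*}\,(\bar s_k-1)\in H^2_-$. Therefore
$$
\pi\mu_k\|\Pi_+\bar Bg_k\|^2\le\big\|\,2|a-B|+2(1-|a|^2)\big\|^2\le8\pi E .
$$
So (2.4) implies $\sum_k\left(1-\kappa/(2\mu_k)\right)\le N$. Each term is at least $\frac12$, and thus $K\le2N$.

If fewer than $N$ factors have mass above $2\kappa$, then $\Delta_N\le2\kappa K+\kappa\le5N\kappa$. Otherwise $s_1,\dots,s_N$ are Blaschke factors, and the same inequality gives $K-N\le N\kappa/\mu_N$. Then $\Delta_N\le(K-N)\mu_N+\kappa\le2N\kappa$. ∎

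## 3. Riemann-Hilbert problem

By a solution of (1.1) we mean a Schwartz solution. We use the standard facts that such solutions exist globally, stay bounded in $H^1$, and conserve $a$. Hence $R$ and $\Delta_N$ are conserved. The matrix $P$ solves the RH problem (cf. [4, 5])

$$
P^\dagger P=\begin{pmatrix}1&b^\dagger e^{-2i\theta}\\ be^{2i\theta}&I_n\end{pmatrix},\qquad |a|^2+|b|^2=1,\qquad\lambda\in\mathbb R. \tag{3.1}
$$

At a simple zero, $\phi(\lambda_j)=\chi(\lambda_j)c_je^{2i\theta(\lambda_j)}$. The columns $b(\lambda)$ and $c_j$ do not depend on $x$ or $t$.

We write the reflectionless solutions in matrix form, as in [14]. Let $A$ be a square matrix with spectrum in $\mathbb C^+$. Let $w_1$ and $w_2$ have $1$ and $n$ rows, and suppose that neither annihilates an eigenvector of $A$. Put
$$
W_1=w_1e^{-i\theta(A)},\quad W_2=w_2e^{i\theta(A)},\quad W=\binom{W_1}{W_2},\quad M_k=\int_0^\infty e^{-iA^\dagger s}W_k^\dagger W_ke^{iAs}ds>0 .
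$$
With $M=M_1+M_2$ we have

$$
i(A^\dagger M-MA)=W^\dagger W,\qquad \partial_xM_1=W_1^\dagger W_1,\qquad\partial_xM_2=-W_2^\dagger W_2 . \tag{3.2}
$$

Define

$$
\Theta=I-iWM^{-1}(\lambda-A^\dagger)^{-1}W^\dagger,\qquad Q=2W_1M^{-1}W_2^\dagger . \tag{3.3}
$$

Diagonal $A$ gives the solitons of [4], and Jordan blocks give higher-order poles. We let $\mathcal S_N$ consist of $0$ and all profiles $Q(\cdot,0)$ with $A$ of size at most $N$. For the rest of this section, $t=0$.

**Proposition 3.1.** *The Jost matrix of $Q$ is $\Theta$. It is unitary on $\mathbb R$, and $\det\Theta=\det(\lambda-A)/\det(\lambda-A^\dagger)$.*

*Proof.* The first identity in (3.2) gives the determinant and

$$
\Theta^{-1}=\Theta^\#=I+iW(\lambda-A)^{-1}M^{-1}W^\dagger . \tag{3.4}
$$

For $Z=WM^{-1}$, (3.2) gives $Z_x=-i\sigma ZA^\dagger+U_QZ$. Together with $W_x=-i\sigma WA$, this gives $\Theta_x=-i\lambda[\sigma,\Theta]+U_Q\Theta$.

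The monotonicity of $M_1$ and $M_2$ shows that $M^{-1}$ is bounded in $x$. Since $\operatorname{tr}WM^{-1}W^\dagger=2\operatorname{Im}\operatorname{tr}A$, so is $Z$. Finally, $W_1$ decays exponentially at $-\infty$ and $W_2$ at $+\infty$. This gives the Jost normalization and the exponential decay of $Q$. ∎

**Proposition 3.2.** *Every $Q\in\mathcal S_N$ satisfies $\|Q\|_{L^1}\le\pi N$.*

*Proof.* The function $h=2\operatorname{tr}\arcsin\sqrt{M^{-1}M_1}$ takes values in $[0,\pi N]$. At a given $x$, choose a basis in which $M=I$ and $M_1=\operatorname{diag}(p_k)$, with $0<p_k<1$. By (3.2),
$$
h'=\sum_k\frac{(1-p_k)|W_1e_k|^2+p_k|W_2e_k|^2}{\sqrt{p_k(1-p_k)}}\ge2\sum_k|W_1e_k||W_2e_k|\ge|Q| .\qquad ∎
$$

**Proposition 3.3.** *Every potential satisfies $d_N(q)^2\le80N\Delta_N(q)$.*

*Proof.* Take the first $N$ zeros of $a$, or all of them if there are fewer. Near each of them, $\chi(0,\lambda)$ has rank $n$. Completing its columns to a basis gives an analytic column $c(\lambda)$ with $\phi(0,\lambda)-\chi(0,\lambda)c(\lambda)=O(a(\lambda))$. Since $\phi\ne0$, $c$ does not vanish at that zero.

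Let $A$ have one upper Jordan block for each distinct chosen zero, of size equal to the chosen multiplicity. Let the corresponding columns of $\binom{w_1}{w_2}$ be the Taylor coefficients of $\binom1{-c}$. We have
$$P(x)e^{-i\lambda\sigma x}\binom1{-c}=T_q(x,0)P(0)\binom1{-c}=O(a).$$
Hence $PW(\lambda-A)^{-1}$ is analytic in $\mathbb C^+$. By (3.4), $Y=P\Theta^{-1}-I$ belongs to $H^2$, and so
$$\langle P-\Theta,\Theta-I\rangle=\int\operatorname{tr}\big(Y(I-\Theta)\big)d\lambda=0.$$
Propositions 2.1 and 3.1 now give, for every $x$,
$$\|P-\Theta\|^2=\pi\left(\|q\|^2-\|Q\|^2\right)=\pi\Delta_N(q).$$

Next,
$$
(T_q-T_Q)(y,x)\,\Theta(x)=T_q(y,x)(\Theta-P)(x)+(P-\Theta)(y)\,e^{-i\lambda\sigma(y-x)} .
$$
Thus $D\le2\sqrt{\pi\Delta_N}$ in Proposition 2.2, and $\|q-Q\|^2_{L^2(I)}\le8\Delta_N$. By Proposition 3.2, $10N$ intervals suffice. ∎

We shall also prescribe a Jost column. This is the classical completion of a lossless column [15].

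**Proposition 3.4.** *Let $\mathbf v$ be a rational column whose common denominator has degree at most $d$ and zeros in $\mathbb C^-$. Suppose $|\mathbf v|=1$ on $\mathbb R$ and $\mathbf v(\infty)=e_1$. Then $\mathbf v=h\,\Theta(0,\cdot)e_1$ for some $Q\in\mathcal S_d$ and some Blaschke product $h$, and $h\det\Theta$ has degree at most $d$.*

*Proof.* If $\mathbf v(z)=0$ with $z\in\mathbb C^+$, then $\mathbf v^\#\mathbf v=1$ forces a pole at $\bar z$. So dividing by $\beta_z$ lowers the degree, and we may assume that $\mathbf v$ has no zeros in $\mathbb C^+$.

Take a minimal realization $\mathbf v=e_1+W(\lambda-A^\dagger)^{-1}g$. Normalize its observability Gramian to be $I$, so that $i(A^\dagger-A)=W^\dagger W$ and $M=I$. Separating the poles in $\mathbf v^\#\mathbf v=1$ gives $(W_1+ig^\dagger)(\lambda-A^\dagger)^{-1}g=0$. Minimality gives $g=-iW_1^\dagger$, which means $\mathbf v=\Theta e_1$.

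Let $A\zeta=z\zeta$ with $\zeta\ne0$. Minimality gives $W_1\zeta\ne0$. Also $\Theta(z)W\zeta=0$, so $W_2\zeta=0$ would imply $\mathbf v(z)=0$. Hence the data are admissible in (3.3). ∎

## 4. Multi-soliton Solutions

### 4.1. Radiation and stability

**Theorem 4.1.** *For all $n,N\ge1$ and $q\in L^1\cap L^2$,*
$$
R(q)\le\Delta_N(q)\le10400\,N^2d_N(q)^2 .
$$

*Proof.* Let $Q\in\mathcal S_N$ have scattering coefficient $B$. For real $\lambda$,
$$|(T_q-T_Q)(y,x)e_1|^2\to|a-B|^2+1-|a|^2\qquad(x\to-\infty,\ y\to+\infty).$$
Proposition 3.2, (2.3) and Fatou's lemma give $E(q;B)\le80N\|q-Q\|^2$. Apply Proposition 2.3 and (2.2). ∎

We call a solution *generic* if $a$ has no real zeros, its zeros are simple, and the velocities $v_j=-\operatorname{Im}\omega(\lambda_j)/\eta_j$ are distinct. There are then finitely many zeros.

**Proposition 4.2.** *Generic data in $C_c^\infty$ are dense in $L^1\cap L^2$.*

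*Proof.* Start with $q\in C_c^\infty$. To the right of its support add a small smooth bump $e^{i\vartheta}g(x)\zeta$, where $g$ is scalar and $\zeta$ is a unit row. Evaluate $\phi$ at a point $x_0$ between the two supports. The new scattering coefficient is $A_0+e^{i\vartheta}A_1$, with entire functions
$$
A_0=a_g\phi_1,\qquad A_1=\tilde a_g\,\zeta\phi_2 .
$$
In $\overline{\mathbb C^+}$, $a_g=1+O(\|g\|_{L^1}^2)$ and $\tilde a_g=\int g\,e^{2i\lambda(x-x_0)}dx+O(\|g\|_{L^1}^3)$.

The function $\phi_1$ has finitely many zeros in $\overline{\mathbb C^+}$, and $\phi_2\ne0$ at them. So we can choose $g$ and $\zeta$ such that $A_0$ and $A_1$ have no common zero in $\overline{\mathbb C^+}$. If $A_1\equiv0$, there are no zeros at all.

Otherwise, a real zero requires $|A_0|=|A_1|$, and a multiple zero requires $A_0A_1'=A_0'A_1$. Since $A_0\to1$ and $A_1\to0$ at infinity, these conditions define countable sets. Each of their points excludes at most one value of $e^{i\vartheta}$.

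Finally, multiplication by $e^{-2i\kappa x}$ shifts all zeros by $\kappa$. Since $v_j=-2\xi_j-4\epsilon(3\xi_j^2-\eta_j^2)$ and $\epsilon\ne0$, all but finitely many $\kappa$ make the velocities distinct. ∎

**Proposition 4.3.** *For a generic solution,*
$$
R(q)\le\liminf_{t\to+\infty}d_N(q(t))^2\le\limsup_{t\to+\infty}d_N(q(t))^2\le\Delta_N(q).
$$

*Proof.* Let $\varrho$ be the sum of $\sum_j4\eta_j\delta_{v_j}$ and the image of $-\pi^{-1}\log|a|^2d\lambda$ under $\lambda\mapsto-\omega'(\lambda)$. Its total mass is $\|q\|^2$, and its only atoms are the $v_j$.

*Step 1: distribution of the mass.* We show that for $v\notin\{v_j\}$,

$$
\lim_{t\to+\infty}\int_{-\infty}^{vt}|q(x,t)|^2dx=\varrho((-\infty,v)). \tag{4.1}
$$

Let $x=vt$, with $t$ tending to either $+\infty$ or $-\infty$. The sets $\Sigma=\{\lambda\in\mathbb R:\theta'(\lambda)>0\}$ and $S=\{j:v_jt<x\}$ do not depend on $|t|$. Let $s$ be the product of $\prod_{j\in S}\beta_{\lambda_j}$ and the outer function with squared modulus $1-|b|^21_\Sigma$, normalized at $i\infty$. Then $\mu(s)=\varrho(\{v':v't<vt\})$. Put
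$$
f=-\Pi_+\!\left(\frac{be^{2i\theta}1_\Sigma}{s}\right)-\sum_{j\in S}\frac{c_je^{2i\theta(\lambda_j)}}{s'(\lambda_j)(\lambda-\lambda_j)},\qquad h=\frac\phi s+\chi f .
$$
The poles cancel, so $h-e_1\in H^2$.

We claim that $r=f+be^{2i\theta}1_\Sigma/s$ tends to $0$ in $L^2$. The pole terms are exponentially small. For the rest, approximate $b1_\Sigma/s$ by $g\in C_c^\infty(\Sigma)$. Integration by parts gives $\int ge^{2i(\theta+\lambda y)}d\lambda=O((|t|+y)^{-2})$ for $y>0$, so $\Pi_-(ge^{2i\theta})\to0$. This proves the claim.

By (3.1),
$$|h|^2=\frac{1-|b|^2}{|s|^2}+\Big|f+\frac{be^{2i\theta}}s\Big|^2,$$
and therefore $\int\big||h|^2-1\big|\le\|r\|^2+2\|r\|\|b\|\to0$. Also $\chi_1f=o(1/y)$ at $\lambda=iy$. The Poisson formula and Proposition 2.1 give
$$
\pi\Big(\int_{-\infty}^x|q|^2-\mu(s)\Big)=2\int\operatorname{Re}(1-h_1)=\|h-e_1\|^2+\int(1-|h|^2)\ge-o(1).
$$

This is the lower bound in (4.1). The function $\overline{q(-x,-t)}$ also solves (1.1). At $t=0$ its transfer matrix is $\sigma T_q(-x,-y)^T\sigma$, so it has the same $a$. Applying the inequality to it as $t\to-\infty$ bounds the mass of $q$ on $(vt,\infty)$ below by $\varrho((v,\infty))-o(1)$. Conservation of mass proves (4.1).

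*Step 2: lower bound.* Let $V$ be a finite union of compact intervals that avoid the $v_j$. By monotonicity, (4.1) is uniform near $V$. So the mass in unit intervals meeting $tV$ tends to zero uniformly, and the $H^1$ bound gives $\sup_{tV}|q|\to0$. By Proposition 3.2, every $Q\in\mathcal S_N$ satisfies
$$
\|q(t)-Q\|^2\ge\int_{tV}|q|^2-2\pi N\sup_{tV}|q|=\varrho(V)+o(1).
$$
We can make $\varrho(V)$ arbitrarily close to $R(q)$.

*Step 3: upper bound.* If there are no zeros, take $Q=0$. Otherwise fix $0<\gamma<4\min_j\eta_j$, the minimum being over the zeros. Cut the velocity axis at finitely many points outside $\{v_j\}$ so that:

- each interval contains at most one $v_j$;
- each interval has continuous $\varrho$-mass below $\gamma$;
- the intervals containing a $v_j$ have total continuous mass below $\gamma$.

Cut $q(t)$ at the corresponding points $vt$, and let $a_i$ be the scattering coefficients of the pieces.

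If a potential is cut at $x$ into halves with coefficients $a_\pm$, expanding $\det(\phi,\chi)$ gives
$$|a-a_-a_+|\le|\phi_2(x)|\le\int_{-\infty}^xe^{-2\operatorname{Im}\lambda\,(x-y)}|q(y)|\,dy.$$
By Step 1, this tends to zero at our cuts, locally uniformly in $\mathbb C^+$. Hence $a-\prod a_i\to0$, and the same factorization holds when some pieces are deleted.

Along any sequence of times we may pass to a subsequence on which each $a_i$ converges. The limits are nonzero because $|1-a_i(iy)|\le\|q\|^2/(2y)$. Their product is $a$, so the $\lambda_j$ are distributed among them. By Hurwitz's theorem and (2.2), the limiting mass of each piece is at least $4\sum\eta_j$ over the zeros it receives.

A piece without a $v_j$ therefore receives no zero. Every piece with a $v_j$ receives at least one, since the other pieces have too little mass to hold all the zeros. So it receives exactly one, and the excess masses of these pieces add up to less than $\gamma$.

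Let $q^\flat$ consist of the pieces containing $v_1,\dots,v_N$, as far as these exist. Hurwitz's theorem gives $\Delta_N(q^\flat)\le\gamma+o(1)$, and (4.1) gives $\|q-q^\flat\|^2\le\Delta_N(q)+o(1)$. Apply Proposition 3.3 to $q^\flat$ and let $\gamma\to0$. ∎

Theorem 4.1 and Propositions 3.3 and 4.3 give the following.

**Corollary 4.4.** *Every solution satisfies $\sup_td_N(q(t))\le10^3N^{3/2}d_N(q(0))$. Every generic solution satisfies*
$$\limsup_{t\to+\infty}d_N(q(t))\le102\,N\,d_N(q(0)).$$

### 4.2. A soliton train

From now on $m$ is a large integer, and $c,C>0$ denote constants independent of $m$ and $N$. We need an exact $m$-soliton of length $O(m)$ whose eigenvalues can be shifted at small cost. In this subsection put
$$
\eta_j=1+\{j\sqrt2\},\qquad\lambda_j=i\eta_j,\qquad B_\tau(\lambda)=\prod_{j=1}^m\beta_{\lambda_j}(\lambda-\tau),
$$
where $\{\cdot\}$ is the fractional part.

**Proposition 4.5.** *There are an absolute constant $\ell$ and scalar $m$-solitons $u_\tau$, $\tau\in\mathbb R$, with scattering coefficient $B_\tau$, such that*
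$$
|u_\tau(x)|+|\partial_\tau u_\tau(x)|\le C\exp\left(-\tfrac12\operatorname{dist}(x,[\ell,m\ell])\right).
$$

*Proof.* We have $|\eta_j-\eta_l|\ge1/(4|j-l|)$. Suppose $l$ runs over $d$ consecutive indices adjacent to $j$. Then the $i$-th closest $\eta_l$ is at distance at least $i/(8d)$ from $\eta_j$. Hence

$$
\prod_l|\beta_{\lambda_l}(\lambda_j)|\ge\frac{d!}{(32d)^d}\ge100^{-d}. \tag{4.2}
$$

Put $x_j=j\ell$ with $\ell\ge10$. In (3.3) take $A=\operatorname{diag}(\lambda_j+\tau)$, $w_1=(1,\dots,1)$ and $w_2=-(c_je^{-2i\tau x_j})_j$, where
$$
c_j=e^{2\eta_jx_j}\prod_{l<j}|\beta_{\lambda_l}(\lambda_j)|\Big/\prod_{l>j}|\beta_{\lambda_l}(\lambda_j)| .
$$
At $\lambda_j$, the first column of $\Theta(x,\lambda+\tau)$ is $c_je^{2i\lambda_jx+2i\tau(x-x_j)}$ times the second.

Fix $x$. We use the usual exchange of poles [16]. Divide the first column by $\prod_{x_j\le x}\beta_{\lambda_j}$ and the second by $\prod_{x_j>x}\beta_{\lambda_j}$. The result lies in $SU(2)$ on $\mathbb R$. Put $z_j=\lambda_j$ if $x_j\le x$, and $z_j=\bar\lambda_j$ otherwise. The first row $(F_1,F_2)$ of the new matrix satisfies
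$$
F_1=1+\sum_j\frac{\gamma_jF_2(z_j)}{\lambda-z_j},\qquad F_2=-\sum_j\frac{\bar\gamma_jF_1(\bar z_j)}{\lambda-\bar z_j},\qquad u_\tau=2i\lim_{\lambda\to\infty}\lambda F_2 .
$$
Here $\gamma_j$ depends on $\tau$ only through a factor $e^{\pm2i\tau(x-x_j)}$. By the choice of $c_j$ and (4.2),
$$
|\gamma_j|=2\eta_je^{-2\eta_j|x-x_j|}\prod_l|\beta_{\lambda_l}(\lambda_j)|^{-2}\le4e^{-|x-x_j|}.
$$
The product is over those $l\ne j$ with $x_l$ between $x_j$ and $x$. There are at most $|x-x_j|/\ell$ of them.

Choose $g_j$ with $g_j^2=\gamma_j$, smoothly in $\tau$, and put $\Lambda_{jl}=g_j\bar g_l/(z_j-\bar z_l)$. With entrywise conjugation, the linear system gives
$$
u_\tau=-2i\,\bar g^T(I+\bar\Lambda\Lambda)^{-1}\bar g,\qquad|\Lambda_{jl}|\le4(1+|j-l|)|g_j||g_l| .
$$

Let $x_{j_0}$ be the point nearest to $x$. Then $|g_j|\le2e^{-\ell|j-j_0|/4}$. Up to an error of norm $O(e^{-\ell/4})$, the matrix $\bar\Lambda\Lambda$ therefore has the single entry $|\Lambda_{j_0j_0}|^2\ge0$, on the diagonal. Fix $\ell$ so large that $(I+\bar\Lambda\Lambda)^{-1}$ has operator norm at most $2$.

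Differentiation in $\tau$ inserts factors $x-x_j$, which the exponential decay absorbs. So $|\partial_\tau g|+|\partial_\tau\Lambda|\le C$. Since $|g|\le C\exp(-\frac12\operatorname{dist}(x,[\ell,m\ell]))$, the result follows. ∎

### 4.3. Optimality

**Theorem 4.6.** *Let $n\ge2$. There are absolute constants $c,C>0$ such that, for every sufficiently large $N$, (1.1) has a generic solution with $q(0)\in C_c^\infty$ and*
$$
0<d_N(q(0))\le\frac CN\|q\|,\qquad R(q)\ge c\|q\|^2 .
$$
*Consequently, with a possibly smaller $c$,*
$$
R(q)\ge cN^2d_N(q(0))^2,\qquad\liminf_{t\to+\infty}d_N(q(t))\ge cN\,d_N(q(0)).
$$

The proof combines two effects. Two trains convert a perturbation of mass $O(1/m)$ into phase shifts of order one. We place them between two half-solitons, designed so that these phase shifts make $a$ exponentially small on a fixed interval. The weights in Step 2 are those that perfectly distinguish two unitary operators [17]. This is where $n\ge2$ is used.

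*Proof. Step 1: the middle part.* On $\mathbb R$ we have $B_\tau/B_0=e^{i\psi}$, where
$$
\psi(\lambda)=-\int_0^\tau\sum_j\frac{2\eta_j}{(\lambda-s)^2+\eta_j^2}\,ds .
$$
Choose $\tau>0$ with $\psi(0)=-\pi$. Then $\tau=O(1/m)$, and $\psi$ is analytic and uniformly bounded in $|\lambda|\le\frac12$. So there is an $r>0$, independent of $m$, with $|\psi+\pi|\le\frac12$ for $|\lambda|\le r$.

Truncate the trains to $[-m,(\ell+1)m]$, and put $L=2(\ell+2)m$. Define two potentials on $[0,L]$ by translation:

- $p^0$ has $u_0$ in component 1 on the first half, and $u_\tau$ in component 2 on the second half;
- $p^1$ is the same with $u_0$ and $u_\tau$ exchanged.

Proposition 4.5 gives

$$
\|p^1-p^0\|^2\le C\tau^2m\le C/m. \tag{4.3}
$$

An untruncated train has scattering matrix $\operatorname{diag}(B_\tau,B_\tau^{-1})$, and the discarded tails are exponentially small. By (2.3), up to $O(e^{-cm})$ in $L^2(d\lambda)$, the matrices $e^{i\lambda\sigma L}T_{p^i}(L,0)$ for $i=0,1$ are respectively

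$$
\operatorname{diag}(B_0B_\tau,B_0^{-1},B_\tau^{-1},1,\dots,1),\qquad\operatorname{diag}(B_0B_\tau,B_\tau^{-1},B_0^{-1},1,\dots,1). \tag{4.4}
$$

*Step 2: the weights.* The function $(1-\cos\psi)^{-1/2}$ is analytic in $|\lambda|\le r$, real on the real diameter, and bounded by $\frac34$. Let $p$ be its Taylor polynomial of degree $m-1$. We cut it off with a Butterworth filter:
$$
\varpi(\lambda)=\frac{p(\lambda)^2}{1+(4\lambda/r)^{2m}} .
$$
Cauchy's estimates show that the Taylor error is $O(2^{-m})$ for $|\lambda|\le r/2$, and that $|p|\le2(2|\lambda|/r)^{m-1}$ for $|\lambda|\ge r/2$. Put $J=[-r/8,r/8]$. For real $\lambda$ and large $m$ we obtain $0\le\varpi\le\frac23$ and

$$
\varpi\le4^{-m}r^2/\lambda^2\quad(|\lambda|\ge r/2),\qquad1-\varpi(1-\cos\psi)=O(2^{-m})\quad(\lambda\in J). \tag{4.5}
$$

Factor $1+(4\lambda/r)^{2m}=gg^\#$ and $gg^\#-p^2=g_1g_1^\#$. Here $g$ and $g_1$ are polynomials of degree $m$, with zeros in $\mathbb C^-$ and equal leading coefficients. Put $\alpha_1=g_1/g$ and $\alpha_2=p/g$. On $\mathbb R$ we have $|\alpha_1|^2=1-\varpi$ and $|\alpha_2|^2=\varpi$.

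*Step 3: a rational delay.* Let $p_K(z)/p_K(-z)$ be the diagonal Padé approximant of $e^z$, with $p_K(0)=1$. We use these classical facts [18; 19, §10.49]: the zeros of $p_K$ lie in $\operatorname{Re}z<0$ and sum to $-K(K+1)$; $|p_K|\ge1$ on $i\mathbb R$; and
$$
e^zp_K(-z)-p_K(z)=\frac{(-1)^Kz^{2K+1}}{(2K)!}\int_0^1e^{zs}s^K(1-s)^Kds .
$$
Take $K$ to be a large fixed integer multiple of $m$, and put $\Omega(\lambda)=p_K(2i\lambda L)/p_K(-2i\lambda L)$. Up to sign, $\Omega$ is a Blaschke product of degree $K$ and mass $O(m)$. On $[-r/2,r/2]$ it differs from $e^{2i\lambda L}$ by at most $2^{-m}$. With (4.5), this gives

$$
\|\alpha_2(\Omega-e^{2i\lambda L})\|=O(e^{-cm}). \tag{4.6}
$$

*Step 4: gluing.* Define the unit columns
$$
\mathbf v^-=\Big(\alpha_1,\frac{\alpha_2B_0}{\sqrt2},\frac{\alpha_2B_\tau}{\sqrt2},0,\dots,0\Big)^T,\qquad
\mathbf v^+=\Big(\alpha_1B_0B_\tau,\frac{\alpha_2\Omega}{\sqrt2},\frac{\alpha_2\Omega}{\sqrt2},0,\dots,0\Big)^T .
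$$
Proposition 3.4 gives multi-solitons $Q^\pm$. Their masses are $O(m)$, because their eigenvalues are among the conjugates of the poles of $\mathbf v^\pm$.

Since $\alpha_1$ has no zeros in $\mathbb C^+$, the Jost column of $Q^-$ at $0$ is exactly $\mathbf v^-$. Let $\chi^+$ be the right Jost block of $Q^+$ at $0$. The matrix $(\mathbf v^+,\chi^+)$ is unitary on $\mathbb R$, and its determinant $B$ is a Blaschke product of degree at most $3m+K$. For $i=0,1$ set
$$
q^i(x)=\begin{cases}Q^-(x),&x<0,\\ p^i(x),&0\le x\le L,\\ Q^+(x-L),&x>L.\end{cases}
$$
Then $\|q^i\|^2\le Cm$. The Jost column at $L$ is $\phi^i=e^{i\lambda L}T_{p^i}(L,0)\mathbf v^-$, and on $\mathbb R$ the scattering coefficient is
$$
a^i=\det(\phi^i,\chi^+)=B\,(\mathbf v^+)^\dagger\phi^i .
$$

Given $N$, let $m$ be the largest integer with $3m+K\le N$. Thus $m$ and $N$ are comparable.

For $i=0$, (4.4) and (4.6) give
$$E(q^0;B)=\pi^{-1}\|\phi^0-\mathbf v^+\|^2=O(e^{-cm}).$$
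Propositions 2.3 and 3.3 show that $d_N(q^0)$ is exponentially small. By (4.3),

$$
d_N(q^1)\le Cm^{-1/2}. \tag{4.7}
$$

For $i=1$, the same two formulas give
$$
(\mathbf v^+)^\dagger\phi^1=1-\varpi+\varpi\cos\psi+O(e^{-cm})\quad\text{in }L^2(d\lambda).
$$
By (4.5),

$$
\int_J|a^1|^2d\lambda\le Ce^{-cm}. \tag{4.8}
$$

*Step 5: conclusion.* By Proposition 4.2, choose generic $q(0)\in C_c^\infty$ within $e^{-m}$ of $q^1$ in both $L^1$ and $L^2$. Duhamel's formula shows that $a$ changes by at most $e^{-m}$ on $\mathbb R$. So (4.7) and (4.8) persist. Since $|a|\le1$, Jensen's inequality gives
$$
R(q)\ge-\frac{|J|}\pi\log\Big(\frac1{|J|}\int_J|a|^2d\lambda\Big)\ge cm .
$$
Hence $cm\le R(q)\le\|q\|^2\le Cm$, while $d_N(q(0))\le Cm^{-1/2}\le C\|q\|/N$. Theorem 4.1 gives $d_N(q(0))>0$. Proposition 4.3 gives the long-time assertion. ∎

## 5. Conclusions and discussions

For the three-component coupled Hirota equations, and for every $n\ge2$, the optimal constant in the radiation estimate has order $N^2$. The optimal long-time stability constant for generic solutions has order $N$. A relative perturbation of size $o(1/N)$ radiates a vanishing fraction of the mass, whereas one of size $O(1/N)$ can radiate a fixed fraction.

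Two questions remain open here. First, for the constant that is uniform over all times, we obtain only the range from $cN$ to $10^3N^{3/2}$. Second, the upper bounds hold for $n=1$, but our construction needs two components and does not show that they are optimal in the scalar case.
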